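\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hg}{\mathfrak h}
\newcommand{\splin}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\operatorname{Re}}

\title[Loop algebras and the associative Yang-Baxter equation]{Loop algebras and trigonometric solutions of the associative Yang-Baxter equation}
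\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem which constructs the trigonometric solutions of the associative Yang-Baxter equation for $\Mat(N,\C)$, shows that they satisfy the quantum Yang-Baxter equation, and proves that there are no others. We encode the Fourier coefficients of a solution by one subalgebra in the square of a twisted loop algebra, and read off the combinatorial data from this subalgebra. The proof uses only linear algebra and basic complex analysis. In particular, it does not rely on the Belavin-Drinfeld classification of trigonometric classical $r$-matrices.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A=\Mat(N,\C)$. The associative Yang-Baxter equation (AYBE) is
\begin{equation}\label{AYBE}
r^{12}(-u',v)r^{13}(u+u',v+v')-r^{23}(u+u',v')r^{12}(u,v)+r^{13}(u,v+v')r^{23}(u',v')=0.
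\end{equation}
The unknown $r(u,v)$ is an $A\ot A$-valued meromorphic function defined near $(0,0)$, and the superscripts show in which two factors of $A^{\ot3}$ it is placed. A solution is {\it unitary} if
\begin{equation}\label{unit}
r^{21}(-u,-v)=-r(u,v),
\end{equation}
and {\it nondegenerate} if its generic value is a nondegenerate tensor. The equation is due to Polishchuk \cite{P1}; its constant form was found independently by Aguiar \cite{A1}. Unitary solutions with an expansion
\begin{equation}\label{Laur}
r(u,v)=\frac{1\ot1}{u}+r_0(v)+ur_1(v)+\ldots
\end{equation}
link the two more familiar Yang-Baxter equations. First, if $\pr:A\to\splin_N$ is the projection killing $1$, then $\ov r_0=(\pr\ot\pr)r_0$ solves the classical Yang-Baxter equation (CYBE). Second, for fixed $u$ such solutions often satisfy the quantum Yang-Baxter equation (QYBE)
\begin{equation}\label{QYBE}
R^{12}(v)R^{13}(v+v')R^{23}(v')=R^{23}(v')R^{13}(v+v')R^{12}(v).
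\end{equation}

By Belavin and Drinfeld \cite[Thm.~1.1]{BD}, a nondegenerate solution of the CYBE is meromorphic on all of $\C$ and its poles form a discrete subgroup. The solution is elliptic, {\it trigonometric} or rational according as this subgroup has rank $2$, $1$ or $0$. We need this only to fix the meaning of the word ``trigonometric'': all we use about a trigonometric $\ov r_0$ is that its poles form an infinite cyclic group. Schedler \cite{Sch} decided which of the trigonometric solutions obtained from constant ones lift to the AYBE, and Polishchuk \cite{P2} settled the general trigonometric case. Our purpose is to give a simpler proof of the latter result, whose statement involves the following data.

\begin{defi}[\cite{P2}]
An {\it associative BD-structure} $(C_0,C,\Ga_1,\Ga_2)$ on a set $S$ of $N$ elements consists of two $N$-cycles $C_0,C:S\to S$ and two proper subsets $\Ga_1,\Ga_2$ of $\{(i,C_0(i))\mid i\in S\}$ with $(C\times C)(\Ga_1)=\Ga_2$.
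\end{defi}

Given such a structure, we put $\tau(i,j)=(C(i),C(j))$ whenever $j=C_0^m(i)$ with $0<m<N$ and all the pairs $(C_0^{l}(i),C_0^{l+1}(i))$, $0\le l<m$, belong to $\Ga_1$. On other pairs $\tau$ is undefined. Let $A_S\simeq A$ be the algebra with matrix units $e_{ij}$, $i,j\in S$, and let $\hg$ be its diagonal subalgebra. An {\it infinitesimal symmetry} of $r$ is an element $a$ such that $a\ot1+1\ot a$ commutes with all values of $r$.

\begin{thm}[{\cite[Thm.~0.1]{P2}}]\label{main}
{\rm(i)} For every associative BD-structure the function
\begin{equation}\label{formula}
\begin{aligned}
r(u,v)={}&\frac1{1-e^{-v}}\sum_i e_{ii}\ot e_{ii}
+\frac1{e^u-1}\sum_{0\le k<N,\ i}e^{ku/N}e_{C^k(i),C^k(i)}\ot e_{ii}\\
&+\frac1{e^v-1}\sum_{0<m<N,\ j=C_0^m(i)}e^{mv/N}e_{ij}\ot e_{ji}\\
&+\sum_{\substack{0<m<N,\ j=C_0^m(i)\\ k\ge1,\ \tau^k(i,j)=(i',j')}}
\Bigl[e^{-(ku+mv)/N}e_{ji}\ot e_{i'j'}-e^{(ku+mv)/N}e_{i'j'}\ot e_{ji}\Bigr]
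\end{aligned}
\end{equation}
is a unitary solution of the AYBE (the last sum has a term only when $\tau^k(i,j)$ is defined). For fixed $u$ the function
$$R(u,v)=\Bigl(\frac1{2\sinh(u/2)}+\frac1{2\sinh(v/2)}\Bigr)^{-1}r(u,v)$$
solves the QYBE, and $R(u,v)R^{21}(u,-v)=1\ot1$.

\noindent{\rm(ii)} Let $N>1$. Suppose that a nondegenerate unitary solution of the AYBE has an expansion \eqref{Laur} with $\ov r_0$ trigonometric. Then, for a suitable algebra isomorphism $A_S\simeq A$, it equals
$$c\,e^{\la uv}\exp[u(1\ot a)+v(b\ot1)]\,r(cu,c'v)\exp[-u(a\ot1)-v(b\ot1)],$$
where $r$ is one of the solutions \eqref{formula}, $a,b\in\hg$ are infinitesimal symmetries of $r$, $\la\in\C$ and $c,c'\in\C^*$.
\end{thm}

In \cite{P2} the AYBE for \eqref{formula} is checked by a long computation on top of the special case treated in \cite{Sch}. Two geometric derivations were found later, from Fukaya categories of square-tiled surfaces \cite{LP} and from orders on a nodal curve \cite{P3}. Both obtain the equation from $A_\infty$-relations, and both quote \cite{P2} for the classification. The only proof of (ii) known to us is the original one. It starts from the Belavin-Drinfeld list of trigonometric solutions of the CYBE, finds those which lift by extending the analysis of \cite{Sch}, and concludes with a uniqueness theorem from \cite{P1}.

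We use none of these results, and deduce both parts from one reformulation. The Fourier coefficients of $r$ in the variable $v$ define subspaces $W_u\subset L\oplus L$, where $L$ is a twisted loop algebra, and the AYBE says that $W_uW_{u'}\subset W_{u+u'}$. For \eqref{formula} the $W_u$ are rescalings of an evident subalgebra, which gives the equation at once. Conversely, the pole at $u=0$ forces any such family to consist of translates of one subalgebra $\Theta$, and $\Theta$ meets the diagonal only in scalars. Viewed as a linear relation on $L$, the subalgebra $\Theta$ has an invertible part and two nilpotent parts. The invertible part turns out to be $\hg$ with the cycle $C$, and the nilpotent parts give $C_0$, $\Ga_1$ and $\Ga_2$.

Several ingredients are borrowed. Replacing an $r$-matrix by the relation between two operators that differ by the identity, and splitting the algebra into generalized eigenspaces, are ideas of \cite{BD} and \cite{STS}; see \cite{AM} for loop Lie algebras. Identity \eqref{RB} below is that of a Rota-Baxter family, whose connection with the AYBE goes back to \cite{A2} (see \cite{D} for families). The subalgebra in Lemma \ref{model} is a loop version of the isotropic subalgebras of \cite{P3}; compare also \cite{Mud}. Our deduction of the QYBE is a shortened form of \cite[Lemmas 1.6, 1.7]{P2}, and Lemma \ref{poles} adapts \cite[Lemmas 1.3, 7.3]{P2}, which in turn follow \cite{BD}. What appears to be new is the use of the family $W_u$, and the resulting direct proof of (ii).

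Section \ref{loop-sec} contains the reformulation of the AYBE, and Section \ref{sol-sec} the proof of Theorem \ref{main}(i). In Section \ref{pole-sec} we show that solutions extend to all $v\in\C$ and are quasi-periodic. Theorem \ref{main}(ii) is proved in Section \ref{class-sec}.

Throughout, $\om=2\pi\sqrt{-1}$, $q=e^{u/N}$, $P=\sum e_{ij}\ot e_{ji}$, $D$ is a small disk centered at $u=0$, and $D^*=D\setminus\{0\}$.

\section{The AYBE and loop algebras}\label{loop-sec}

We identify $A\ot A$ with $\End(A)$ by letting $\sum r'\ot r''$ act as $X\mapsto\sum r'\tr(r''X)$, and write $\rho_u(v)$ for the operator corresponding to $r(u,v)$. Then $P$ becomes the identity, $1\ot1$ becomes $X\mapsto\tr(X)1$, and the flip of factors becomes the adjoint for the form $\tr(XY)$. Thus nondegeneracy means that $\rho$ is generically invertible, unitarity reads $\rho_u(v)^*=-\rho_{-u}(-v)$, and $a$ is an infinitesimal symmetry iff $\ad a$ commutes with $\rho$.

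Contract the second and third factors of \eqref{AYBE} with $X,Y\in A$, use unitarity in the last term, and rename $(-u',u+u',v,v')$ as $(u,u',s,t)$. This shows that for unitary $r$ the AYBE is equivalent to
\begin{equation}\label{op}
\rho_u(s)X\cdot\rho_{u'}(s+t)Y=\rho_{u+u'}(s)\bigl(X\cdot\rho_{u'}(t)Y\bigr)+\rho_{u+u'}(s+t)\bigl(\rho_u(-t)X\cdot Y\bigr).
\end{equation}

\begin{defi}
Let $\phi$ be a diagonalizable automorphism of the algebra $A$. We call $\rho$ {\it $\phi$-periodic} if it is holomorphic on $D^*\times(\C\setminus\om\Z)$, has a simple pole along $v=0$ with residue $\id$, and satisfies
$$\rho_u(v+\om)=\phi\rho_u(v)=\rho_u(v)\phi.$$
\end{defi}

For $\mu\in\C$ put $A_\mu=\{X\mid\phi X=e^{\om\mu}X\}$ and $z^\mu=e^{\mu v}$. The {\it loop algebra} is the graded algebra of $A$-valued functions
$$L=\bigoplus_{\mu\in\C}L_\mu,\qquad L_\mu=A_\mu z^\mu .$$
Let $\Tr x$ be the trace of the degree zero component of $x\in L$. The form $\Tr(xy)$ puts $L_\mu$ and $L_{-\mu}$ in duality.

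Let $\rho$ be $\phi$-periodic. If $X\in A_\nu$, then $z^{-\nu}\rho_u(v)X$ takes values in $A_\nu$ and has period $\om$. So it has a Laurent expansion in $z$ on each of the half-planes $\pm\Re v>0$. In other words, there are unique degree-preserving operators $F_u^\pm$ on $L$ with
\begin{equation}\label{Fourier}
\rho_u(v)X=\sum_{\mu\in\nu+\Z}F^\pm_u(Xz^\mu)\qquad(X\in A_\nu,\ \pm\Re v>0).
\end{equation}
The coefficients are integrals over vertical segments of length $2\pi$, so the residue theorem gives $F_u^+-F_u^-=\id$. We set
$$W_u=\{(F^-_ux,F^+_ux)\mid x\in L\}\subset L\oplus L .$$
This graded subspace determines $F_u^\pm$, because $F_u^-(y'-y)=y$ for $(y,y')\in W_u$. We multiply in $L\oplus L$ componentwise.

\begin{lem}\label{dict}
Let $\rho$ be unitary and $\phi$-periodic.

\noindent{\rm(i)} If $(x,x')\in W_u$ and $(y,y')\in W_{-u}$, then $\Tr(xy)=\Tr(x'y')$.

\noindent{\rm(ii)} The AYBE holds iff $W_uW_{u'}\subset W_{u+u'}$ whenever $u,u',u+u'\in D^*$.
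\end{lem}

\begin{proof}
(i) Unitarity gives $(F^\pm_u)^*=-F^\mp_{-u}$. As $F^+_{-u}$ and $F^-_{-u}$ commute, it follows that $(F^-_u)^*F^-_{-u}=(F^+_u)^*F^+_{-u}$.

(ii) Choose a sign and expand \eqref{op} in the region $\Re t<0$, $\pm\Re s>0$, $\pm\Re(s+t)>0$. For $X\in A_\mu$ and $Y\in A_\nu$, comparing the coefficients of $e^{(\mu+\nu)s+\nu t}$ gives
\begin{equation}\label{RB}
F^\pm_ux\cdot F^\pm_{u'}y=F^\pm_{u+u'}\bigl(x\cdot F^-_{u'}y+F^+_ux\cdot y\bigr),
\end{equation}
where $x=Xz^\mu$, $y=Yz^\nu$. All coefficients arise in this way, so \eqref{op} is equivalent to \eqref{RB} for all $x,y\in L$, with either sign. The argument of $F^\pm_{u+u'}$ in \eqref{RB} equals $F^+_ux\cdot F^+_{u'}y-F^-_ux\cdot F^-_{u'}y$. Hence \eqref{RB} says exactly that $(F^-_ux,F^+_ux)(F^-_{u'}y,F^+_{u'}y)\in W_{u+u'}$.
\end{proof}

\section{Solutions attached to associative BD-structures}\label{sol-sec}

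Fix an associative BD-structure, and identify $S$ with $\Z/N\Z$ so that $C_0(i)=i+1$. Let $r$ be given by \eqref{formula}. Since $C$ is transitive and $\Ga_1$ is proper, $\tau^k$ is nowhere defined for $k\ge N$.

By inspection, $r$ has an expansion \eqref{Laur} and is $\phi$-periodic for $\phi(e_{ij})=e^{\om(j-i)/N}e_{ij}$. It is also unitary. Indeed, \eqref{unit} holds separately for the fourth sum, for the third sum (replace $m$ by $N-m$), and for the terms $k>0$ of the second sum (replace $k$ by $N-k$). What remains is $\frac12(\coth\frac u2+\coth\frac v2)\sum e_{ii}\ot e_{ii}$.

The loop algebra $L$ has the basis
$$x_{i,m}=e_{i,i+m}z^{m/N}\qquad(i\in\Z/N\Z,\ m\in\Z).$$
We think of $x_{i,m}$ as the path from $i$ to $i+m$ in $\Z$, taken up to translation by $N$. The product is concatenation. For $\iota=1,2$, cut $\Z$ into finite {\it $\iota$-blocks} by deleting the edges $(i,i+1)$ which do not lie over $\Ga_\iota$. Let $M_\iota$ be the span of the paths contained in one $\iota$-block. Since $(C\times C)(\Ga_1)=\Ga_2$, the rule $x_{i,m}\mapsto x_{C(i),m}$ defines an algebra isomorphism $\psi:M_1\to M_2$.

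Define $T$ on $L_{\ge0}$ to be $\psi$ on the paths in $M_1$ and zero on the other paths. Define $T'$ on $L_{\le0}$ to be $\psi^{-1}$ on the paths in $M_2$ and zero on the other paths. These operators are adjoint to each other. Put
$$\Theta=\{(x,Tx)\mid x\in L_{\ge0}\}+\{(T'y,y)\mid y\in L_{\le0}\}.$$

\begin{lem}\label{model}
$\Theta$ is a subalgebra of $L\oplus L$, and $W_u=\Theta\cdot(1,q)$.
\end{lem}

\begin{proof}
Let $J_1$ be spanned by the paths which end in a later $1$-block than they start, and $J_2$ by those which end in an earlier $2$-block. Then $M_\iota\oplus J_\iota$ is an algebra with ideal $J_\iota$. The space $\Theta$ is the sum of $J_1\oplus J_2$ and the graph of $\psi$, so it is a subalgebra.

For $\Re v<0$ the first and third sums in \eqref{formula} together expand as
$$-\sum_{m>0,\ i}z^{m/N}e_{i,i+m}\ot e_{i+m,i}.$$
So they contribute $-\id$ to $F_u^-$ in positive degrees and nothing in the other degrees. The fourth sum contributes $-\sum_{k\ge1}q^kT^k$ in positive degrees and $\sum_{k\ge1}q^{-k}T'^k$ in negative degrees. The second contributes $(q^N-1)^{-1}\sum_{0\le k<N}q^kT^k$ in degree zero, where $T^N=\id$. Therefore
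$$F_u^-=-(1-qT)^{-1}\ \text{ on }L_{\ge0},\qquad F^+_u=(1-q^{-1}T')^{-1}\ \text{ on }L_{<0}.$$
It follows that $F^+_u=qTF^-_u$ on $L_{\ge0}$ and $F^-_u=q^{-1}T'F^+_u$ on $L_{<0}$, which gives $W_u=\Theta\cdot(1,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Lemma \ref{model} gives $W_uW_{u'}\subset W_{u+u'}$, so the AYBE holds by Lemma \ref{dict}(ii).

Next we show that
\begin{equation}\label{scalar}
r(u,v)r(-u,v)=\chi(u,v)\cdot1\ot1,\qquad \chi(u,v)=\bigl(2\sinh\tfrac v2\bigr)^{-2}-\bigl(2\sinh\tfrac u2\bigr)^{-2}.
\end{equation}
For $x=\sum x'\ot x''$ and $y=\sum y'\ot y''$ put $x\star y=\sum x'y'x''\ot y''$. The map $X\ot Y\ot Z\mapsto XY\ot Z$ takes $x^{12}y^{13}$ and $y^{23}x^{12}$ to $x\star y$, and $x^{13}y^{23}$ to $xy$. Applying it to \eqref{AYBE}, with $(h-u,t,v)$ in place of $(u',v,v')$, we get
$$r(u,v+t)r(h-u,v)=r(u,t)\star r(h,v)-r(u-h,t)\star r(h,v+t).$$
As $h\to0$ this becomes
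$$r(u,v+t)r(-u,v)=\partial_ur(u,t)\star(1\ot1)+r(u,t)\star\bigl(r_0(v)-r_0(v+t)\bigr).$$
The first term on the right is computed by multiplying the two tensor factors of $\partial_ur$. Since $C^k$ has no fixed points for $0<k<N$, only the terms $k=0$ of the second sum in \eqref{formula} survive. They give the scalar $\frac d{du}(e^u-1)^{-1}=-(2\sinh\frac u2)^{-2}$. As $t\to0$, the second term tends to $-P\star r_0'(v)=-1\ot(\tr\ot\id)r_0'(v)$. Here only the first sum survives, and it gives $-\frac d{dv}(1-e^{-v})^{-1}=(2\sinh\frac v2)^{-2}$. This proves \eqref{scalar}. Since $r^{21}(u,-v)=-r(-u,v)$, we obtain $R(u,v)R^{21}(u,-v)=1\ot1$.

Finally, write $r^{ij}(u)$ for $r^{ij}(u,v_i-v_j)$. The AYBE with $u'=u$, and the same equation with the indices $1$ and $2$ exchanged, give by unitarity
\begin{align*}
r^{13}(u)r^{23}(u)&=r^{23}(2u)r^{12}(u)-r^{12}(-u)r^{13}(2u),\\
r^{23}(u)r^{13}(u)&=r^{12}(u)r^{23}(2u)-r^{13}(2u)r^{12}(-u).
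\end{align*}
Multiply the first line by $r^{12}(u)$ on the left and the second by $r^{12}(u)$ on the right. By \eqref{scalar} both right-hand sides become $r^{12}(u)r^{23}(2u)r^{12}(u)-\chi(u,v_1-v_2)r^{13}(2u)$. So $r$, and hence $R$, satisfies the QYBE.
\end{proof}

\section{Poles and quasi-periodicity}\label{pole-sec}

In this section $N>1$, and $r$ is a nondegenerate unitary solution of the AYBE with an expansion \eqref{Laur}.

\begin{lem}\label{poles}
Suppose that $\rho$ is meromorphic on $D\times U$, where $U$ is a disk centered at $0$ or $U=\C$. Then every component of its polar divisor is of the form $u=\mathrm{const}$ or $v=\ga$ with $\ga$ constant. In the second case the leading coefficient of $\rho$ along $v=\ga$ is $\kappa e^{\la u}\phi$, where $\kappa\in\C^*$, $\la\in\C$ and $\phi$ is an algebra automorphism of $A$, and
\begin{equation}\label{quasi}
\rho_u(v+\ga)=e^{\la u}\phi\rho_u(v).
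\end{equation}
\end{lem}

\begin{proof}
By analytic continuation, \eqref{op} holds on the convex set where all its arguments lie in $D\times U$. Near a generic point, a component other than $u=\mathrm{const}$ is a graph $v=\ga(u)$. Let $\si_u\ne0$ be the leading coefficient of $\rho$ along it. Take the leading terms of \eqref{op} along $s=\ga(u)$, with $u'$ and $t$ small and generic. If $\ga$ is not constant, then $\rho_u(s)$ is the only singular factor, and we get $\si_uX\cdot\rho_{u'}(\ga(u)+t)Y=0$ for all $X,Y$. This contradicts nondegeneracy, so $\ga$ is constant.

Put $G_u=\rho_u(t+\ga)\rho_u(t)^{-1}$ for a small generic $t$. The leading terms of \eqref{op} along $s=\ga$, and along $s+t=\ga$ (after changing the sign of $t$), give
\begin{equation}\label{lead}
\si_u(X)G_{u'}(Y)=\si_{u+u'}(XY),\qquad G_u(X)\si_{u'}(Y)=\si_{u+u'}(XY).
\end{equation}
Hence $\si_u(1)G_{u'}(Y)=\si_{u+u'}(Y)=G_{u'}(Y)\si_u(1)$. As $G_{u'}$ is bijective, $\si_u(1)$ is a scalar $f(u)$, and $\si_{u+u'}=f(u)G_{u'}$. In particular $f\ne0$. Evaluating at $1$, we see that $f(u+u')/f(u)$ is independent of $u$, so $f(u)=\kappa e^{\la u}$. Now $\si_{u+u'}/f(u+u')=e^{-\la u'}G_{u'}$, and therefore both sides equal a constant invertible operator $\phi$. It is multiplicative by \eqref{lead}, and $G_u=e^{\la u}\phi$ is \eqref{quasi}.
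\end{proof}

\begin{lem}\label{cont}
Suppose that $\ov r_0$ has a pole at $0$. Then $\rho$ has a simple pole along $v=0$ with residue $\kappa\cdot\id$, $\kappa\in\C^*$, and it extends meromorphically to $D\times\C$. If $D$ is small enough, its polar divisor there consists of the line $u=0$ and the lines $v=\ga$, where $\ga$ runs over the poles of $\ov r_0$.
\end{lem}

\begin{proof}
By Lemma \ref{poles}, near the origin $\rho$ has no poles off the axes. There is a pole along $v=0$, for otherwise $u\rho$, and hence $\ov r_0$, would be holomorphic at the origin. For $\ga=0$, \eqref{quasi} forces $\la=0$ and $\phi=\id$. So $\rho_u(v)=\kappa v^{-k}\id+O(v^{1-k})$ for some $k\ge1$. Put $s=t$ in \eqref{op} and compare the coefficients of $t^{-2k}$. This gives $2^{-k}=1+(-2)^{-k}$, so $k=1$.

Suppose that $r$ is meromorphic on $D\times U$. The AYBE with $u'=u$ says that $X=r(2u,v+v')$ and $Y=r(u,v+v')$ solve the linear system
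$$r^{12}(-u,v)X^{13}+Y^{13}r^{23}(u,v')=r^{23}(2u,v')r^{12}(u,v),$$
whose coefficients are meromorphic on $\frac12D\times U\times U$. For generic parameters the left-hand side is injective in $(X,Y)$. To see this, rescale $X$ by $v$ and $Y$ by $u$, let $v\to0$, and then let $u\to0$. The limit is $\kappa P^{12}X^{13}+Y^{13}$. If it vanishes, then $(e_{ij}\ot1)X=0$ for all $i\ne j$, so $X=0$ because $N>1$, and then $Y=0$.

By Cramer's rule, $r(2u,v+v')$ thus extends meromorphically to $\frac12D\times U\times U$. The extension is killed by $\partial_v-\partial_{v'}$, and the fibers of $(v,v')\mapsto v+v'$ are convex, so it depends only on $u$ and $v+v'$. Hence $r$ extends to $D\times2U$, and by iteration to $D\times\C$.

Apply Lemma \ref{poles} with $U=\C$, and shrink $D$ so that $u=0$ is the only polar line $u=\mathrm{const}$. If $v=\ga$ is a polar line, then \eqref{quasi} gives $\ov r_0(v+\ga)=(\phi\ot\id)\ov r_0(v)$, so $\ga$ is a pole of $\ov r_0$. If it is not, then $u\rho$ is holomorphic at $(0,\ga)$, and $\ov r_0$ is holomorphic at $\ga$.
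\end{proof}

\section{Classification}\label{class-sec}

In the four lemmas below $\rho$ is a unitary $\phi$-periodic solution of the AYBE with an expansion \eqref{Laur}. We write $\phi=\Ad g$ with $g$ diagonalizable, so that $L_0=A_0$ is the centralizer of $g$. By \eqref{Laur}, in each degree $uF^\pm_u$ is holomorphic on $D$, and its value at $u=0$ is $x\mapsto\Tr(x)1$. Limits and derivatives are taken degree by degree, that is, in finite-dimensional spaces.

\begin{lem}\label{u-dep}
There are an infinitesimal symmetry $a\in A_0$ of $\rho$ and a graded subalgebra $\Theta\subset L\oplus L$ such that
$$W_u=\Theta\cdot(e^{-ua},qe^{-ua})\qquad(u\in D^*).$$
One has $\Tr x=\Tr x'$ for all $(x,x')\in\Theta$, and $(x,x)\in\Theta$ iff $x\in\C\cdot1$.
\end{lem}

\begin{proof}
The element $\xi(u)=\frac uN(F^-_u1,F^+_u1)$ of $W_u$ is holomorphic at $0$, and $\xi(0)=(1,1)$. Its components differ by $u/N$, so $\eta=\xi'(0)$ has the form $(-a,\frac1N-a)$ with $a\in A_0$.

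Let $w(u)=(F^-_ux,F^+_ux)$ with $x\in L$. By Lemma \ref{dict}(ii), both $w(u+h)-w(u)\xi(h)$ and $w(u+h)-\xi(h)w(u)$ lie in $W_{u+h}$. Dividing by $h$ and letting $h\to0$, we obtain
$$w'(u)-w(u)\eta\in W_u,\qquad w'(u)-\eta w(u)\in W_u .$$
By the first inclusion, the subspace $\Theta=W_ue^{-u\eta}$ does not depend on $u$. By the difference of the two, $[\eta,W_u]\subset W_u$. This means that $\ad a$ commutes with $F^\pm_u$, so $a$ is an infinitesimal symmetry. It also implies that
$$\Theta\Theta=W_ue^{-u\eta}W_{u'}e^{-u'\eta}=W_uW_{u'}e^{-(u+u')\eta}\subset\Theta .$$

We have $(1,1)=\lim_{u\to0}\xi(u)e^{-u\eta}\in\Theta$, and hence $e^{-u\eta}\in W_{-u}$. Now Lemma \ref{dict}(i) shows that the two components of any element of $\Theta=W_ue^{-u\eta}$ have the same trace. Finally, if $(x,x)\in\Theta$, then $(xe^{-ua},qxe^{-ua})\in W_u$, that is, $(q-1)F^-_u(xe^{-ua})=xe^{-ua}$. Letting $u\to0$ we get $x=\frac1N\Tr(x)1$.
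\end{proof}

The function $\wt\rho_u(v)X=\rho_u(v)(Xe^{-ua})\,e^{ua}$ is again $\phi$-periodic, and its subspaces are $\wt W_u=\Theta\cdot(1,q)$. Fix $u\in D^*$ and let $F^\pm$ be the operators associated with $\wt\rho_u$. Then $\Theta=\{(F^-x,q^{-1}F^+x)\mid x\in L\}$. Decompose
$$L=L^+\oplus E\oplus L^-,$$
where $L^\pm$ is the generalized kernel of $F^\pm$, and $E$ is the sum of the remaining generalized eigenspaces of $F^+=F^-+\id$. These subspaces are graded. Put $B^\pm=E\oplus L^\pm$ and
$$T=q^{-1}F^+(F^-)^{-1}\ \text{ on }B^+,\qquad T'=qF^-(F^+)^{-1}\ \text{ on }B^-.$$
Then $T$ and $T'$ are mutually inverse on $E$. They are nilpotent on $L^+$ and $L^-$ respectively, since $\dim L_\mu\le N^2$. Moreover,
\begin{equation}\label{Theta}
\Theta=\{(x,Tx)\mid x\in B^+\}+\{(T'y,y)\mid y\in B^-\}.
\end{equation}

\begin{lem}\label{triang}
{\rm(i)} $B^\pm$ is a subalgebra containing $1$, and $L^\pm$ is an ideal in $B^\pm$ on which $\Tr$ vanishes. The maps $T$ and $T'$ are algebra endomorphisms, and $\Tr(Tx\cdot y)=\Tr(x\cdot T'y)$ for $x\in B^+$, $y\in B^-$.

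\noindent{\rm(ii)} If a linear map $\delta:L\to L$ satisfies $(\delta\oplus\delta)\Theta\subset\Theta$, then $\delta E\subset E$.

\noindent{\rm(iii)} $L_\mu\subset L^\pm$ whenever $\pm\Re\mu$ is sufficiently large.
\end{lem}

\begin{proof}
Call a sequence $x_0,x_1,\ldots$ a {\it chain} if $(x_k,x_{k+1})\in\Theta$ for all $k$. The $L^-$-components of a chain satisfy $x_k^-=T'x^-_{k+1}$, so they vanish by nilpotency. Thus the chains are exactly the sequences $x,Tx,T^2x,\ldots$ with $x\in B^+$. The sequence $1,1,\ldots$ is a chain, and so is the termwise product of two chains. Hence $B^+$ is a unital subalgebra, $T$ is multiplicative, and its generalized kernel $L^+$ is an ideal. Since $\Tr$ is constant along a chain, it vanishes on $L^+$. The same argument, with the components of $\Theta$ exchanged, applies to $B^-$ and $T'$. The last formula in (i) holds because $(x,Tx)(T'y,y)\in\Theta$. A map $\delta$ as in (ii) takes chains to chains, so it preserves $B^+$, similarly $B^-$, and hence $E=B^+\cap B^-$.

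(iii) The series \eqref{Fourier} for $F^+$ converges for all $v>0$. So for every $K$ the norm of $F^+$ on $L_\mu\simeq A_\mu$ is $O(e^{-K\Re\mu})$ as $\Re\mu\to+\infty$. Hence there is an integer $p>0$ such that $F^-=F^+-\id$ is invertible on $L_\mu$ for $\Re\mu\ge p$. These $L_\mu$ lie in $B^+$, and $T$ obeys the same estimate. Write $T(z^p)=Zz^p$ with $Z\in A$. Then $T(z^{kp})=Z^kz^{kp}$, so $\|Z^k\|^{1/k}\to0$ and $Z^N=0$. Thus $z^{Np}\in L^+$, and $L_\mu=z^{Np}L_{\mu-Np}\subset L^+$ for $\Re\mu\ge(N+1)p$. For such $\mu$ the space $B^+\cap L_{-\mu}$ is orthogonal to $L_\mu$ by (i), so it is zero, and $L_{-\mu}\subset L^-$.
\end{proof}

\begin{lem}\label{Cartan}
In a suitable basis of $\C^N$, indexed by a set $S$, one has $E=\hg$ and $T(e_{ii})=e_{C(i),C(i)}$ for an $N$-cycle $C$ on $S$.
\end{lem}

\begin{proof}
By Lemma \ref{triang}, $E$ is a finite-dimensional algebra orthogonal to $L^+\oplus L^-$, so the form $\Tr(xy)$ is nondegenerate on $E$. Nilpotent elements of $L$ have zero trace, so the radical of $E$ is orthogonal to $E$. Thus $E$ is semisimple.

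By Lemma \ref{u-dep}, the automorphism $T$ of $E$ fixes only scalars. It therefore permutes the simple factors transitively, and $E\simeq\Mat(k,\C)^l$. The automorphism $T^l$ of the first factor is inner, so its fixed subspace has dimension at least $k$. The map $y\mapsto y+Ty+\ldots+T^{l-1}y$ embeds this subspace into the fixed subspace of $T$. Hence $k=1$ and $E\simeq\C^l$. Homogeneous elements of $E$ of nonzero degree are nilpotent, so they vanish, and $E\subset A_0$.

It remains to see that $l\ge N$. Write $A_0=\prod_j\Mat(n_j,\C)$, where $\sum n_j=N$. The trace vanishes on the algebras $L^\pm\cap A_0$, so they consist of nilpotent matrices. By Engel's theorem each has dimension at most $\sum n_j(n_j-1)/2$. Therefore $l\ge\sum n_j^2-\sum n_j(n_j-1)=N$.
\end{proof}

From now on we mark with a circle the objects attached in Section \ref{sol-sec} to an associative BD-structure.

\begin{lem}\label{BD}
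After renumbering and rescaling the basis, there are an associative BD-structure on $S=\Z/N\Z$ and an element $b\in\hg$ such that $x\mapsto e^{vb}xe^{-vb}$ is an isomorphism $L^\circ\to L$ taking $\Theta^\circ$ to $\Theta$.
\end{lem}

\begin{proof}
Since $\hg\subset A_0$, the matrix $g$ is diagonal. Let $\wt S$ be the set of pairs $(i,\beta)\in S\times\C$ with $e^{-\om\beta}=g_{ii}$. For $\alpha=(i,\beta)$ and $\alpha'=(j,\beta')$ in $\wt S$ put $x_{\alpha\alpha'}=e_{ij}z^{\beta'-\beta}$. These monomials span $L$, and $x_{\alpha\alpha'}x_{\alpha'\alpha''}=x_{\alpha\alpha''}$. As $L^\pm$ are graded $\hg$-bimodules, each $x_{\alpha\alpha'}$ with $\alpha\neq\alpha'$ lies in $L^+$ or in $L^-$. Moreover, $x_{\alpha\alpha'}$ and $x_{\alpha'\alpha}$ lie in different ones, because their product $e_{ii}$ lies in neither. So the rule
$$\alpha<\alpha'\iff x_{\alpha\alpha'}\in L^+$$
defines a total order on $\wt S$.

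The shift $(i,\beta)\mapsto(i,\beta+1)$ preserves this order and has $N$ orbits. By Lemma \ref{triang}(iii), the shift is increasing and each orbit is unbounded in both directions. Hence the half-open interval from an element to its shift meets every orbit exactly once. It follows that $\wt S\simeq\Z$ as an ordered set, with the shift acting as $+N$. This identifies $S$ with $\Z/N\Z$, and we set $C_0(i)=i+1$. If $i\in\Z$ corresponds to $(i\bmod N,\beta_i)$, then $b_i=i/N-\beta_i$ depends only on $i\bmod N$. With $b=\sum b_ie_{ii}$, the monomials
$$x_{i,m}=e_{i,i+m}z^{\beta_{i+m}-\beta_i}=e^{vb}\,e_{i,i+m}z^{m/N}\,e^{-vb}$$
form a basis of $L$. Those with $\pm m>0$ span $L^\pm$.

The element $Tx_{i,1}$ is homogeneous and lies in $e_{C(i),C(i)}L^+e_{C(i+1),C(i+1)}$. So either it is zero, or $Tx_{i,1}=t_ix_{C(i),m}$ with $t_i\ne0$, $m\ge1$ and $C(i)+m\equiv C(i+1)$. In the latter case $m=1$. Otherwise $y=x_{C(i)+m,-m}$ lies in $L^-L^-$, and so does $T'y$. Since $L^-L^-$ is orthogonal to $x_{i,1}$, this would give
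$$t_i=\Tr(Tx_{i,1}\cdot y)=\Tr(x_{i,1}\cdot T'y)=0.$$
Let $\Ga_1=\{(i,i+1)\mid Tx_{i,1}\ne0\}$. We have just seen that $\Ga_2=(C\times C)(\Ga_1)$ also consists of pairs $(j,j+1)$. These subsets are proper because $T$ is nilpotent on $L^+$. Thus $(C_0,C,\Ga_1,\Ga_2)$ is an associative BD-structure.

By rescaling the basis we can multiply the $x_{i,1}$ by any numbers $\ell_i$ with $\prod\ell_i=1$. The equations $\ell_{C(i)}=t_i\ell_i$ for $(i,i+1)\in\Ga_1$ have a solution in $\C^*$, since they involve only a proper subset of the arrows of the cycle $C$. A common factor then makes $\prod\ell_i=1$. So we may assume that all $t_i=1$. Now $T$ corresponds to $T^\circ$ on the generators $e_{ii}$, $x_{i,1}$ of $B^+$, and hence on all of $B^+$. Taking adjoints, the same holds for $T'$, and \eqref{Theta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The substitutions $r\mapsto c\,r(cu,c'v)$ and $r\mapsto e^{\la uv}r$ preserve the hypotheses and the form of the conclusion. By Lemma \ref{cont}, the first lets us assume that the polar lines $v=\ga$ are those with $\ga\in\om\Z$, and that the residue along $v=0$ is $\id$. By Lemma \ref{poles}, the second lets us assume that $\rho_u(v+\om)=\phi_1\rho_u(v)$ for an automorphism $\phi_1$ of $A$. Taking adjoints and using unitarity, we also get $\rho_u(v+\om)=\rho_u(v)\phi_1$.

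Automorphisms of $A$ are inner. So the Jordan decomposition of $\phi_1$ has the form $\phi\exp(\om\ad n)$, where $\phi=\Ad g$, $g$ is diagonalizable, and $n$ is nilpotent and commutes with $g$. Both $\phi$ and $\ad n$ are polynomials in $\phi_1$, so they commute with $\rho$. Replace $\rho_u(v)$ by $e^{-v\ad n}\rho_u(v)$; we will see in a moment that this changes nothing. The new function is unitary and $\phi$-periodic, has an expansion \eqref{Laur}, and commutes with $\ad n$. It also satisfies \eqref{op}: write the old identity for $X$ and $e^{-t\ad n}Y$, and apply $e^{-s\ad n}$.

Thus Lemmas \ref{u-dep}--\ref{BD} apply. The derivations $\ad n$ and $\ad a$ of $L$ preserve every $W_u$, and hence also $\Theta=\lim_{u\to0}W_u$. By Lemma \ref{triang}(ii) they preserve $E=\hg$, so $n$ and $a$ are diagonal. In particular $n=0$.

The isomorphism of Lemma \ref{BD} takes $W^\circ_u=\Theta^\circ\cdot(1,q)$ to $\wt W_u=\Theta\cdot(1,q)$. It therefore intertwines the corresponding operators $F_u^\pm$, and \eqref{Fourier} gives $\wt\rho_u(v)=e^{v\ad b}\rho^\circ_u(v)$. The operators $F^\pm_u$ of $\wt\rho$ preserve both gradings of $L$: the one by powers of $z$, and the one in which $x_{i,m}$ has degree $m/N$. The difference of these two degrees is the eigenvalue of $\ad b$, so $\ad b$ commutes with $\wt\rho$. So does $\ad a$, since it commutes with $\rho$. As $[a,b]=0$, both $a$ and $b$ are infinitesimal symmetries of $\rho^\circ$. Finally, the identity $\rho_u(v)X=\wt\rho_u(v)(Xe^{ua})\,e^{-ua}$ reads in tensor notation
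$$r(u,v)=\exp[u(1\ot a)+v(b\ot1)]\,r^\circ(u,v)\exp[-u(a\ot1)-v(b\ot1)].$$
Undoing the two initial substitutions, which rescales $a$ and $b$, we obtain the required form.
\end{proof}

\end{document}
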